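\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Linearization and Hamiltonian Flows for Affine $Y$-patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $Y$-pattern of the pentagram map belongs to the family of affine $\boxtimes$ affine $Y$-systems, which Galashin and Pylyavskyy conjectured to be integrable. Each has a conserved monomial $q$. For every member of the family, we prove that the positive dynamics on either side of the hypersurface $q=1$ is globally and analytically conjugate to a monomial map. On the hypersurface itself, all orbits are bounded and a power of the map is interpolated by analytic trajectories of a convex Hamiltonian.
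\end{abstract}

\maketitle

\section{Introduction and main formula}

Glick \cite{G} discovered that Schwartz's pentagram map is a composition of mutations in a $Y$-pattern. He deduced that its $k$th iterate is given by a monomial times a ratio of $F$-polynomials. These polynomials grow with $k$, so the formula does not readily show what the orbits do. For the pentagram map that question is answered by complete integrability \cite{OST,So}.

The feature of the quiver which drives Glick's argument \cite[Lemma 3.2]{G} is that it consists of two bipartite graphs with commuting adjacency matrices. In the pentagram case, both graphs are unions of affine Dynkin diagrams. Galashin and Pylyavskyy \cite{GP} classified all quivers with these two properties, finding $40$ infinite families and $13$ exceptional ones. They conjectured that the associated $Y$-systems are Arnold--Liouville integrable. Integrability is known for quivers coming from networks on a torus or from loop groups \cite{GSTV,GK,FM,W}, provided a certain conserved monomial $q$ equals $1$. For $q\ne1$ such quivers give equations of $q$-Painlev\'e type, and series solutions have been proposed in a number of cases \cite{BS,BGM}. The geometric models behind these results are not available for a quiver such as $\hat E_8\otimes\hat E_8$.

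In this paper we treat the whole family at once, for positive values of the variables. When $q\neq1$ we obtain a formula with the same shape as Glick's, in which the $F$-polynomials are replaced by series that do not depend on $k$. It linearizes the dynamics and is valid for all initial values. Letting $q$ tend to $1$, we then show that the dynamics at $q=1$ is interpolated by an autonomous Hamiltonian system. A general symplectic map admits such an interpolation only approximately, even near the identity (compare \cite{BG}).

These results fall short of the conjecture in its strongest sense. The first integrals that we find for $q\ne1$ are analytic, and we do not claim that they are rational. For $q=1$ we do not construct a complete set of first integrals.

The linearizing map is a wave operator, as in Moser's treatment of the open Toda lattice \cite{M}. The difficulty is to show that it reaches every orbit, and to control it as $q\to1$. Both are overcome by the convexity which results from Laurent positivity. This convexity has also been used by Ishibashi \cite{I}, to find fixed points of finite groups of mutations.

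The rest of this section gives the statements. Section 2 sets up the transition equations and Section 3 studies their linear part. The linearizing map is constructed in Section 4 and its image is determined in Section 5. Sections 6 and 7 concern the case $q=1$.

\begin{defin}
Let $V=V_0\sqcup V_1$ be a finite set. An \emph{affine pair} consists of the adjacency matrices $\Gamma,\Delta$ of two multigraphs on $V$ such that
\begin{itemize}
\item every edge joins $V_0$ to $V_1$, no two vertices are adjacent in both graphs, and the union of the graphs is connected;
\item $\Gamma\Delta=\Delta\Gamma$;
\item $\Gamma\nu=\Delta\nu=2\nu$ for some vector $\nu$ of positive integers.
\end{itemize}
Its exchange matrix $B$ is skew-symmetric, with $b_{uv}=\Gamma_{uv}-\Delta_{uv}$ for $u\in V_0$ and $b_{uv}=0$ for $u,v\in V_1$.
\end{defin}

These are the affine $\boxtimes$ affine quivers of \cite{GP}. Recall that the mutation at $u$ inverts $y_u$ and replaces each other $y_v$ by
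\[
y_v\,y_u^{[b_{uv}]_+}(1+y_u)^{-b_{uv}},\qquad [x]_+=\max(x,0).
\]
Mutating at every vertex of $V_0$ turns $B$ into $-B$, and then mutating at every vertex of $V_1$ restores $B$. Let $\varphi$ be the resulting map of $\R_{>0}^V$. Let $L$ be the monomial map obtained in the same way with all factors $(1+y_u)^{-b_{uv}}$ omitted. Both preserve the Poisson bracket $\{y_u,y_v\}=b_{uv}y_uy_v$.

Throughout, $C$ denotes a connected component of $\Gamma$. Put
\[
q_C(y)=\prod_{v\in C}y_v^{\nu_v},\qquad q=\prod_Cq_C .
\]
The map $L$ preserves each $q_C$, and $\varphi$ preserves $q$. The eigenvalues of $\Gamma$ and $\Delta$ lie in $[-2,2]$. By Kronecker's theorem, we can fix $p\geq1$ such that all of them have the form $2\cos(\pi j/p)$ with $j\in\Z$.

\begin{thm}\label{thmMain}
For every affine pair there are Laurent series $\Theta_u(X)$, $u\in V$, with nonnegative integer coefficients, which converge at every $X\in(\mathbb{C}^*)^V$ satisfying $|q_C(X)|<1$ for all $C$ and have the following property. The map $\Xi$ given by
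\[
y_v=X_v\prod_{u\in V}\Theta_u(X)^{b_{uv}}
\]
is a real analytic Poisson diffeomorphism
\[
\{X\in\R_{>0}^V: q_C(X)<1\text{ for all }C\}\longrightarrow\{y\in\R_{>0}^V:q(y)<1\},
\]
and
\begin{equation}\label{main}
\varphi^k(\Xi(X))=\Xi(L^kX)\qquad\text{for all }k\in\Z.
\end{equation}
\end{thm}

Inverting all the variables interchanges $\Gamma$ and $\Delta$, so the theorem also describes the region $q>1$.

\begin{cor}\label{corInt}
On each of the regions $q<1$ and $q>1$, the map $\varphi^p$ has $\frac12\operatorname{rank}B$ real analytic first integrals which Poisson commute and are independent at every point of every symplectic leaf.
\end{cor}

\begin{ex}
For the quiver of the pentagram map, $V=\Z/2n\Z$, the graph $\Gamma$ joins $j$ to $j\pm3$, the graph $\Delta$ joins $j$ to $j\pm1$, and all $\nu_j$ equal $1$. Let $X^{(k)}=L^kX$. For even $j$ and $k\geq0$, formula \eqref{main} says that the $j$th coordinate of $\varphi^k(y)$ is
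\[
\left(\prod_{i=-2k}^{2k}X_{j+3i}\right)
\frac{\Theta_{j-1}(X^{(k)})\,\Theta_{j+1}(X^{(k)})}{\Theta_{j-3}(X^{(k)})\,\Theta_{j+3}(X^{(k)})}.
\]
This should be compared with \cite[Theorem 1.2]{G}. Twisted polygons satisfy $q=y_1\cdots y_{2n}=1$, so they lie on the boundary of the region $q<1$.
\end{ex}

The behavior at $q=1$ is entirely different. We describe it in the coordinates $\eta_v=\log y_v$, keeping the names $\varphi,L,\Xi$ for the maps. The hypersurface $q=1$ becomes the hyperplane $H=\nu^\perp$, and the symplectic leaves become the cosets of $\im B$. For a convex function $S$ on a leaf $\Lambda$, let $\partial S(\eta)$ be the set of $g\in\R^V$ with $S(\eta')\geq S(\eta)+\ip{g}{\eta'-\eta}$ for all $\eta'\in\Lambda$.

\begin{thm}\label{thmHam}
For every affine pair the following hold.
\begin{enumerate}
\item There is a $\varphi$-invariant convex function $h$ on $H$ with $h(\eta)\geq c|\eta|$ for some $c>0$. In particular, every orbit in $H$ is bounded. The derivative of $\varphi^k|_H$ is $O(k^2)$ on bounded sets.
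\item Each leaf $\Lambda\subseteq H$ carries a $\varphi^p$-invariant convex function $S$ such that for every $\eta\in\Lambda$ there is a real analytic curve $\gamma:\R\to\Lambda$ with
\[
\gamma(0)=\eta,\qquad \gamma(s+2p)=\varphi^p(\gamma(s)),\qquad \dot\gamma(s)\in B\,\partial S(\gamma(s)).
\]
\item These curves can be taken to have the form
\[
e^{\gamma_v(s)}=e^{\alpha_v+\beta_vs}\prod_uE_u(s)^{b_{uv}},
\]
where the $E_u$ are entire functions of order at most $2$.
\end{enumerate}
\end{thm}

Part (1) is an analogue of Schwartz's theorem that pentagram orbits of convex polygons are precompact \cite{S}. The inclusion in part (2) is Hamilton's equation $\dot\gamma=B\nabla S$ wherever $S$ is differentiable.

\section{The transition equations}

For $t\in\Z$ write $V_t$ for $V_{t\bmod2}$. An orbit of $\varphi$ is recorded by vectors $\eta(t)\in\R^V$, supported on $V_t$, which satisfy
\begin{equation}\label{Y}
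\eta(t+1)+\eta(t-1)=\Gamma\eta(t)+(\Delta-\Gamma)e(t).
\end{equation}
Here $e_v(t)=\log(1+\exp\eta_v(t))$ for $v\in V_t$, and $e_v(t)=0$ otherwise. The \emph{state} at time $t$ is $z(t)=\eta(t)-\eta(t-1)$. It determines the solution, and its entries are the logarithms of the $y$-variables after $t$ compound mutations. Thus if $z(0)=\eta$ then $z(2k)=\varphi^k(\eta)$. Shifting time by $1$ amounts to interchanging $V_0$ and $V_1$, so each result about even times has a counterpart for odd times.

A \emph{wave} is a solution of $w(t+1)+w(t-1)=\Gamma w(t)$. Let $w_\eta$ be the wave with $w_\eta(t)$ supported on $V_t$ and with initial state $\eta$. Its state at time $2k$ is $L^k\eta$. Given a solution of \eqref{Y}, define $f(t)=f(t;\eta)$, supported on $V_{t+1}$, by
\begin{equation}\label{F}
f(t+1)+f(t-1)=\Gamma f(t)+e(t),\qquad f(-1)=f(0)=0 .
\end{equation}
Since $\Gamma$ and $\Delta$ commute,
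\begin{equation}\label{sep}
\eta(t)=w_\eta(t)+(\Delta-\Gamma)f(t).
\end{equation}
Let $J$ be the diagonal matrix with entries $1$ on $V_0$ and $-1$ on $V_1$, so that $B=J(\Gamma-\Delta)$. With $\mathbf f(t)=f(t)+f(t-1)$, equation \eqref{sep} gives
\begin{equation}\label{sep2}
\varphi^k(\eta)=L^k\eta-B\,\mathbf f(2k).
\end{equation}

We use two general theorems on skew-symmetric cluster algebras. Every $c$-vector has all entries nonnegative or all entries nonpositive \cite{DWZ}, and every $F$-polynomial has nonnegative integer coefficients \cite{LS,GHKK}.

\begin{prop}\label{propPos}
For $t\geq0$, each $\exp f_v(t)$ is a polynomial in the $y_u$ with nonnegative integer coefficients. Consequently $f_v(t;\eta)$ is a convex function of $\eta$.
\end{prop}

\begin{proof}
We claim that the $c$-vector at each mutated vertex is nonnegative. Suppose this holds before time $t$. Then the $c$-vector of $v\in V_t$ at time $t$ is the coefficient vector of the linear function $\eta\mapsto w_\eta(t)_v$. The value of this function at $\nu$ is $(2t+1)\nu_v>0$, so the $c$-vector is nonnegative, and the claim follows by induction.

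Put $F_v(t)=\exp f_v(t)$ and $M_v(t)=\exp w_\eta(t)_v$. Equations \eqref{F} and \eqref{sep} give
\[
F_v(t+1)F_v(t-1)=\prod_uF_u(t)^{\Gamma_{uv}}+M_v(t)\prod_uF_u(t)^{\Delta_{uv}}
\]
for $v\in V_t$. By the claim, this is the recurrence for the $F$-polynomials \cite[Proposition 5.1]{FZ}. Finally, the logarithm of a positive combination of exponentials of linear functions is convex.
\end{proof}

The \emph{tropical} system is obtained by replacing $e(t)$ with $[\eta(t)]_+$ in \eqref{Y} and \eqref{F}. Its first equation can be written
\begin{equation}\label{trop}
\eta(t+1)+\eta(t-1)=\Delta[\eta(t)]_+-\Gamma[-\eta(t)]_+ .
\end{equation}
Denote the tropical version of $f$ by $\bar f$. Then $\bar f_v(t;\zeta)$ is the maximum of $\ip{d}{\zeta}$ over the exponents $d$ occurring in $F_v(t)$. Hence $\bar f$ is convex and positively homogeneous in $\zeta$, and for $t\geq0$ we have, entry by entry,
\begin{equation}\label{compare}
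\bar f(t;\eta)\leq f(t;\eta),\qquad f(t;\eta+\zeta)\leq f(t;\eta)+\bar f(t;\zeta).
\end{equation}

Let $\nu_C$ be the vector equal to $\nu$ on $C$ and to $0$ elsewhere. Put $\omega_C=J\nu_C$ and $\omega=J\nu$. The wave with initial state $\omega_C$ is $t\mapsto\nu_C|_{V_t}$, so $L\omega_C=\omega_C$. The next lemma will be the source of the Hamiltonian.

\begin{lem}\label{lemPull}
The maps $\varphi$ and $L$ are Poisson and have the same constant Jacobian determinant. For $k\geq0$,
\[
(D\varphi^k(\eta))^{-1}\omega_C=\omega_C-B\,\nabla\sum_{t=0}^{2k-1}\ip{\nu_C}{e(t)} .
\]
\end{lem}

\begin{proof}
The step $z(0)\mapsto z(1)$ is the shear $\eta\mapsto\eta+Be(0)$, followed by the corresponding linear step for waves. The derivative of the shear is $I+BP$, where $P=De(0)$ is diagonal and supported on $V_0$. Since $PBP=0$, the shear preserves the bracket, has determinant $1$, and has inverse derivative $I-BP$. The whole step is a composition of mutations, so it carries the bracket with matrix $B$ to the one with matrix $-B$ \cite{GSV}. The linear step therefore does so too. This proves the first assertion.

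The linear step takes $\omega_C$ to $-\omega_C$, which is the vector playing the role of $\omega_C$ at odd times. Its pullback under the whole step is
\[
(I-BP)\omega_C=\omega_C-B\nabla\ip{\nu_C}{e(0)} .
\]
The same holds at every step. Poisson maps pull Hamiltonian vector fields back to Hamiltonian vector fields, so the formula follows by induction.
\end{proof}

\section{The associated linear system}

Put $\kappa_C(\eta)=\ip{\nu_C}{\eta}=\log q_C$ and $\kappa=\sum_C\kappa_C=\log q$. By the Perron--Frobenius theorem, the $\nu_C$ form a basis of $A=\ker(\Gamma-2)$, and the $\omega_C$ form a basis of $JA=\ker(\Gamma+2)$. In particular $\ip{\nu_C}{\omega_{C'}}=0$ for all $C,C'$. So the sums of $\nu_v^2$ over $C\cap V_0$ and over $C\cap V_1$ are equal. Call this number $N_C$, let $N=\sum_CN_C$, and define the \emph{velocity}
\[
\mathbf v(\xi)=\sum_C\frac{\kappa_C(\xi)}{N_C}\,\omega_C .
\]
Let $U_j$ be the matrices given by $U_{-1}=0$, $U_0=I$, and $U_{j+1}=\Gamma U_j-U_{j-1}$. They are Chebyshev polynomials in $\Gamma$, so $\|U_j\|\leq j+1$.

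\begin{lem}\label{lemWave}
Every wave is an affine function of $t$ on each residue class modulo $2p$. For $v\in C\cap V_t$,
\[
w_\xi(t)_v=\frac{\kappa_C(\xi)}{N_C}\,\nu_vt+(\text{a function of period }2p).
\]
Thus $L^p\xi=\xi+2p\,\mathbf v(\xi)$, and $w_\xi$ is bounded if and only if $\xi\in A^\perp$.
\end{lem}

\begin{proof}
Decompose a wave into eigenvectors of $\Gamma$. The components with eigenvalue in $(-2,2)$ have period $2p$. Those with eigenvalue $\pm2$ are $(\pm1)^t$ times affine functions. For $w=w_\xi$, the function $\ip{\nu_C}{w(t)}$ has slope $\kappa_C(\xi)$, and $\ip{\omega_C}{w(t)}=(-1)^t\ip{\nu_C}{w(t)}$. The formula follows.
\end{proof}

\begin{lem}\label{lemAlg}
The matrix $\Delta-2$ maps $A$ to itself, with kernel $\R\nu$ and image $A\cap\nu^\perp$. Moreover $B\nu=B\omega=0$, $BA=JA\cap\omega^\perp$, and
\begin{equation}\label{drift}
\mathbf v(\xi)\equiv\frac{\kappa(\xi)}{N}\,\omega\pmod{\im B}.
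\end{equation}
\end{lem}

\begin{proof}
The space $A$ is preserved because $\Delta$ commutes with $\Gamma$. A vector in $A$ killed by $\Delta-2$ is an eigenvector of the connected graph $\Gamma+\Delta$ for its top eigenvalue $4$, so it is a multiple of $\nu$. The image is then determined by the symmetry of $\Delta$. The statements about $B$ follow from $B=J(\Gamma-\Delta)=(\Delta-\Gamma)J$. Finally, both sides of \eqref{drift} lie in $JA$ and have inner product $2\kappa(\xi)$ with $\omega$.
\end{proof}

By \eqref{sep2} and \eqref{drift}, the map $\varphi^p$ preserves each leaf in $H$. We also record that, by \eqref{Y}, for every $c\in A$,
\begin{equation}\label{incr}
\ip{c}{z(t+1)}-\ip{c}{z(t)}=\ip{(\Delta-2)c}{e(t)} .
\end{equation}
The same holds tropically. Taking $c=\nu$ shows that $\kappa$ is conserved.

\section{The formula for an iterate}

Let $\mathcal W=\{\xi\in\R^V:\kappa_C(\xi)<0\text{ for all }C\}$. For $\xi\in\mathcal W$ the wave $w_\xi(t)$ tends to $-\infty$ linearly, and in that regime the nonlinear term of \eqref{Y} is exponentially small.

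\begin{prop}\label{propXi}
The maps $\Xi_k=\varphi^{-k}L^k$ converge on $\mathcal W$, locally uniformly with all derivatives, to
\[
\Xi(\xi)=\xi-B\theta(\xi),\qquad\theta_u(\xi)=\log\Theta_u(e^\xi).
\]
The $\Theta_u$ are Laurent series with nonnegative integer coefficients, convergent on $\{X:\log|X|\in\mathcal W\}$. The map $\Xi$ is an analytic Poisson diffeomorphism onto an open set, and $\varphi\,\Xi=\Xi\,L$. Its image consists of the initial states for which, with some $c>0$, we have $\eta_v(t)\leq-ct$ for all large $t$ and all $v\in V_t$.
\end{prop}

\begin{proof}
Let $w=w_\xi$. The solution $\eta^k(t)$ of \eqref{Y} with initial state $\Xi_k(\xi)$ agrees with $w$ at the times $2k-1$ and $2k$. Solving backwards gives, for $t\leq2k$,
\begin{equation}\label{rhok}
\eta^k(t)=w(t)+(\Delta-\Gamma)\rho^k(t),\qquad
\rho^k(t)=\sum_{t<s<2k}U_{s-t-1}\,e^k(s).
\end{equation}
Set $\rho^k(t)=0$ for $t>2k$, and put $\theta^k=\rho^k(0)+\rho^k(-1)$. Then $\Xi_k(\xi)=\xi-B\theta^k$.

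The equations are symmetric under time reversal, and $\rho^k$ is the function $f$ of the reversed solution started at time $2k-1$. The initial $y$-variables of that solution are Laurent monomials in $X=e^\xi$. By Proposition \ref{propPos}, each $\exp\theta^k_u$ is a Laurent polynomial in $X$ with nonnegative integer coefficients.

Let $\xi$ range over a compact subset of $\mathcal W$, so that $w_v(t)\leq-ct$ for large $t$ and $v\in V_t$. Consider the operator
\begin{equation}\label{oper}
(\mathcal T\rho)(t)=\sum_{s>t}U_{s-t-1}\log\bigl(1+\exp(w(s)+(\Delta-\Gamma)\rho(s))\bigr)\Big|_{V_s}
\end{equation}
on sequences $(\rho(t))_{t\geq t_0}$ of supremum norm at most $1$. The $s$th term and its Lipschitz constant are $O(se^{-cs})$. So for large $t_0$, the operator $\mathcal T$ is a contraction of this ball with constant at most $\frac12$. The same is true of its truncations to $s<2k$, which converge to $\mathcal T$ uniformly. A fixed point of a truncation is determined by backward induction, so by \eqref{rhok} it is $\rho^k$.

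Hence $\rho^k(t)$ converges, uniformly in $\xi$, to the fixed point $\rho(t)$ of $\mathcal T$, which decays exponentially. The convergence extends to $t<t_0$ by running the recurrences backwards. The limit satisfies
\begin{equation}\label{rho}
\begin{gathered}
\eta(t)=w(t)+(\Delta-\Gamma)\rho(t),\\
\rho(t+1)+\rho(t-1)=\Gamma\rho(t)+e(t),
\end{gathered}
\end{equation}
where $\eta(t)$ is the solution of \eqref{Y} with initial state $\Xi(\xi)=\lim\Xi_k(\xi)$.

A Laurent polynomial $P$ with nonnegative coefficients satisfies $|P(X)|\leq P(|X|)$. So the functions $\exp\theta^k_u$ are locally uniformly bounded on the domain $\{\log|X|\in\mathcal W\}$, and they converge at its positive points. By Vitali's theorem they converge locally uniformly on the whole domain. Their Laurent coefficients converge as well. This gives the series $\Theta_u$ and the convergence of derivatives.

By Lemma \ref{lemPull}, each $\Xi_k$ is Poisson with Jacobian determinant $1$, so the same holds for $\Xi$. The identity $\varphi\,\Xi_{k+1}=\Xi_kL$ gives $\varphi\,\Xi=\Xi\,L$. The map $\Xi$ is injective because $\eta(t)-w_\xi(t)\to0$, and a wave tending to $0$ vanishes by Lemma \ref{lemWave}.

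Every solution in the image decreases linearly. Conversely, suppose $\eta_v(t)\leq-ct$ for large $t$. Then $\rho(t)=\sum_{s>t}U_{s-t-1}e(s)$ converges and tends to $0$. The difference $\eta(t)-(\Delta-\Gamma)\rho(t)$ is a wave $w_\xi$, and $\xi\in\mathcal W$ by Lemma \ref{lemWave}. For large $t_0$ the sequence $\rho$ is the fixed point of \eqref{oper}. Therefore the initial state is $\Xi(\xi)$.
\end{proof}

\section{The image of the linearizing map}

This section completes the proof of Theorem \ref{thmMain} by showing that $\Xi(\mathcal W)$ is the entire half-space $\kappa<0$. Define
\[
K_C(\eta)=\sum_{t\geq0}\ip{\nu_C}{e(t)}\in(0,\infty].
\]
By \eqref{F},
\begin{equation}\label{double}
\ip{\nu_C}{f(t)}=\sum_{0\leq s<t}(t-s)\ip{\nu_C}{e(s)} .
\end{equation}
So $K_C=\lim_{t\to\infty}\ip{\nu_C}{f(t)}/t$, and this is a convex function by Proposition \ref{propPos}.

\begin{lem}\label{lemFinite}
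A point lies in $\Xi(\mathcal W)$ if and only if all the $K_C$ are finite there. In particular, $\Xi(\mathcal W)$ is convex.
\end{lem}

\begin{proof}
On $\Xi(\mathcal W)$ the sequence $e(t)$ decays exponentially. Conversely, suppose that it is summable. Then $\eta_v(t)\to-\infty$ for every $v$. By \eqref{incr}, the numbers $\ip{\nu_C}{z(t)}$ converge to limits $\lambda_C$, which must be nonpositive. The components of $\eta(t)$ along eigenvectors of $\Gamma$ with eigenvalue in $(-2,2)$ are bounded, since they solve stable linear recurrences with summable forcing. Thus
\[
\eta_v(t)=\lambda_C\nu_vt/N_C+o(t)\qquad(v\in C\cap V_t).
\]
By Proposition \ref{propXi}, it remains to show that no $\lambda_C$ is zero.

Let $Z$ be the union of the components with $\lambda_C=0$, and let $c=\nu|_Z$. On $Z$ we have $(\Delta-2)c\leq(\Delta-2)\nu=0$, and off $Z$ the sequence $e(t)$ decays exponentially. So the right side of \eqref{incr} is bounded above by an exponentially decaying sequence. Sum \eqref{incr} from $t$ to infinity and use $\ip{c}{z(t)}\to0$. The result is
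\[
\ip{c}{\eta(t)}-\ip{c}{\eta(t-1)}=\ip{c}{z(t)}\geq-Me^{-\delta t}
\]
for some $M,\delta>0$. Hence $\ip{c}{\eta(t)}$ is bounded below. As every $\eta_v(t)$ tends to $-\infty$, the set $Z$ is empty.
\end{proof}

\begin{prop}\label{propOnto}
$\Xi(\mathcal W)=\{\eta:\kappa(\eta)<0\}$.
\end{prop}

\begin{proof}
For $i=0,1$ let $\mathcal S_i$ be the set of states at time $i$ of solutions for which $\sum_{t\geq0}e(t)$ converges. By Lemma \ref{lemFinite} and its counterpart for odd times, both sets are open and convex, and $\mathcal S_0=\Xi(\mathcal W)$.

Let $\mathcal C_i$ be the recession cone of the closure of $\mathcal S_i$. It is a closed convex cone, and it consists of the limits of $z_j/R_j$ with $z_j\in\mathcal S_i$ and $R_j\to\infty$. One step of \eqref{Y} differs from one step of \eqref{trop} by a bounded amount, and the tropical step is continuous and positively homogeneous. So if one state of a tropical solution lies in the cone of its parity, then all its states do, earlier as well as later.

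If the tropical solution with initial state $\zeta$ is nonpositive for $t\geq0$, then $\bar f(t;\zeta)=0$. By \eqref{compare} and Lemma \ref{lemFinite}, we get $\mathcal S_0+\zeta\subseteq\mathcal S_0$, so $\zeta\in\mathcal C_0$. We apply this twice.

First, $\eta(t)=-(2t+1)\nu|_{V_t}$ solves \eqref{trop} for all $t\in\Z$, and it is nonpositive for $t\geq0$. Its state at time $-2k$ is $4k\omega-\nu$. Dividing by $4k$ and letting $k\to\infty$ gives $\omega\in\mathcal C_0$.

Second, let $\zeta\in A^\perp$. The wave $w_\zeta$ is bounded, so the wave with initial state $\zeta-R\omega$ is nonpositive for large $R$. A nonpositive wave solves \eqref{trop}, so $\zeta-R\omega\in\mathcal C_0$. Adding $R\omega$, we conclude that $A^\perp\subseteq\mathcal C_0$. In the same way $A^\perp\subseteq\mathcal C_1$.

Now suppose $\ip{c}{\cdot}$ is bounded above on $\mathcal S_1$. It is then nonpositive on $\mathcal C_1$, so $c\in A$. Given $u\in V_0$, choose a neighbor $v$ of $u$ in $\Gamma$. Let $\zeta$ have the entries $\nu_v$ at $u$ and $-\nu_u$ at $v$, and $0$ elsewhere. Then $\zeta\in A^\perp\subseteq\mathcal C_0$, so the next tropical state $z(1)$ lies in $\mathcal C_1$. The tropical form of \eqref{incr} gives
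\[
0\geq\ip{c}{z(1)}=\nu_v\,((\Delta-2)c)_u .
\]
The vector $(\Delta-2)c$ lies in $A$ and is nonpositive on $V_0$, so it is nonpositive everywhere. It is also orthogonal to $\nu$, so it is zero. By Lemma \ref{lemAlg}, $c\in\R\nu$.

By symmetry, every linear function bounded above on $\mathcal S_0$ is a multiple of $\kappa$. As $\mathcal S_0$ is open and convex, it must be the preimage of an interval under $\kappa$. Since $\kappa\circ\Xi=\kappa$, this interval is $\kappa(\mathcal W)=(-\infty,0)$.
\end{proof}

Theorem \ref{thmMain} follows from Propositions \ref{propXi} and \ref{propOnto}.

\begin{proof}[Proof of Corollary \ref{corInt}]
It is enough to treat $q<1$. By Theorem \ref{thmMain}, it suffices to find linear first integrals of $L^p$. By Lemma \ref{lemWave}, $\ip{c}{\cdot}$ is one for every $c\in(JA)^\perp$.

The space $A$ is isotropic for the form $\ip{\cdot}{B\,\cdot}$, because $BA\subseteq JA$. Extend $A$ to a maximal isotropic subspace. This subspace contains $\ker B$, and by Lemma \ref{lemAlg} it lies in $(BA)^\perp=(JA)^\perp+\R\omega$. Since $\omega\in\ker B$, we can choose in it a complement to $\ker B$ contained in $(JA)^\perp$. A basis of this complement gives the required $\frac12\operatorname{rank}B$ functions.
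\end{proof}

\section{Bounded orbits}

We turn to the hyperplane $H=\{\kappa=0\}$. The first step is a growth estimate of the kind predicted in \cite{GP}.

\begin{lem}\label{lemQuad}
There is a constant $M$ with $f_v(t;\eta)\leq Mt^2(1+|\eta|)$ for all $\eta\in H$, $v\in V$, and $t\geq0$.
\end{lem}

\begin{proof}
Let $A_\Delta=\ker(\Delta-2)$. Then $A\cap A_\Delta=\R\nu$, so $H=A^\perp+A_\Delta^\perp$. Write $\zeta\in H$ as $\zeta_1+\zeta_2$ accordingly, with both terms $O(|\zeta|)$. The wave of $\zeta_1$ is $O(|\zeta|)$, and so is the wave of $\zeta_2$ formed with $\Delta$ in place of $\Gamma$.

Replace these vectors by $\zeta_1-R\omega$ and $\zeta_2+R\omega$, with $R$ a suitable multiple of $|\zeta|$. The first wave becomes nonpositive and the second nonnegative, so both solve \eqref{trop}. Since $\bar f(t)=\sum_{0\le s<t}U_{t-s-1}[\eta(s)]_+$, we obtain
\[
\bar f(t;\zeta)\leq\bar f(t;\zeta_1-R\omega)+\bar f(t;\zeta_2+R\omega)=O(t^2|\zeta|).
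\]

By \eqref{compare}, it now suffices to find a single point of $H$ at which $f(t)=O(t^2)$. Any fixed point of $\varphi$ in $H$ will do. We find one by a standard argument of nonlinear Perron--Frobenius theory (compare \cite{GG}).

Let $G(x)=\frac12\log(e^{\Gamma x}+e^{\Delta x})$, computed entry by entry. This map is order preserving, has convex entries, and commutes with translation by $\R\nu$. So it preserves the closed convex set $\{x:G(x)\leq x+\nu\}$, which contains $0$. On this set $(\Gamma+\Delta-4)x\leq4\nu$. The left side is orthogonal to $\nu$, so it is bounded. Thus the set is compact modulo $\R\nu$.

Brouwer's theorem gives an $x$ with $G(x)-x\in\R\nu$. Put $\eta(t)=((\Delta-\Gamma)x)|_{V_t}$. Then $e(t)=(2G(x)-\Gamma x)|_{V_t}$, and \eqref{Y} holds. This solution has period $2$, and its initial state lies in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmHam}(1)]
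On $H$, the linear function $a(\eta)=\ip{\nu}{\eta(t)}$ does not depend on $t$. Define
\[
h(\eta)=\limsup_{t\to\infty}\frac{4}{t^2}\ip{\nu}{f(t;\eta)}-a(\eta),
\]
and define $\bar h$ in the same way using $\bar f$. Both functions are finite by Lemma \ref{lemQuad} and \eqref{double}. Both are convex, hence continuous, and $h\geq\bar h$ by \eqref{compare}. By \eqref{double}, $\ip{\nu}{f(t+2;\eta)}-\ip{\nu}{f(t;\varphi\eta)}=O(t)$, so $h$ is $\varphi$-invariant.

Since $2[x]_+-x=|x|$, the tropical form of \eqref{double} gives
\[
\bar h(\zeta)=\limsup_{t\to\infty}\frac{2}{t^2}\sum_{0\leq s<t}(t-s)\sum_v\nu_v|\eta_v(s)|,
\]
where $\eta(s)$ is the tropical solution with initial state $\zeta$. In particular $\bar h\geq0$. If $\zeta$ is a nonzero integer vector, then so is one of any two consecutive $\eta(s)$. Hence $\bar h(\zeta)\geq\frac12$ for such $\zeta$.

Suppose $\bar h(\zeta)=0$ for some nonzero $\zeta\in H$. By Dirichlet's approximation theorem, there are arbitrarily large integers $m$ such that $m\zeta$ is arbitrarily close to a point $\zeta'\in H\cap\Z^V$. Then $\zeta'\neq0$, and
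\[
\bar h(\zeta')\leq m\bar h(\zeta)+\bar h(\zeta'-m\zeta)<\tfrac12 ,
\]
a contradiction. So $\bar h$ is positive on the unit sphere of $H$, and $h\geq\bar h\geq c|\eta|$.

Finally, $f_v(t;\cdot)$ is convex on $H$. It is nonnegative because $F_v(t)$ has constant term $1$, and it is $O(t^2)$ on bounded sets. Its gradient along $H$ is therefore $O(t^2)$ on bounded sets. The bound on $D\varphi^k$ follows from \eqref{sep2}.
\end{proof}

\section{The Hamiltonian}

For $\kappa<0$, Theorem \ref{thmMain} embeds $\varphi^p$ in a flow. Given $\eta=\Xi(\xi)$, put
\[
\gamma_\eta(s)=\Xi(\xi+s\,\mathbf v(\xi)).
\]
This is defined for all $s$ because each $\kappa_C$ vanishes on $\mathbf v(\xi)$. By Lemma \ref{lemWave}, $\gamma_\eta(s+2p)=\varphi^p(\gamma_\eta(s))$. The next lemma shows that these curves stay under control as $\kappa\to0$.

\begin{lem}\label{lemNormal}
We have
\begin{equation}\label{curve}
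\gamma_\eta(s)=\eta+\frac{s}{2p}(\varphi^p\eta-\eta)-B\log E(s),
\end{equation}
where each $E_u$ is entire, is positive and log-convex on $\R$, and satisfies $|E_u(s)|\leq E_u(\operatorname{Re}s)$. Moreover
\begin{equation}\label{values}
\log E(2pj)=\mathbf f(2pj;\eta)-j\,\mathbf f(2p;\eta)\qquad(j\in\Z).
\end{equation}
As $\eta$ ranges over any bounded subset of $\{\kappa<0\}$, the functions $E_u$ form a normal family whose limits are entire and positive on $\R$, and $\dot\gamma_\eta(0)$ is bounded.
\end{lem}

\begin{proof}
Let $\log E(s)$ be $\theta(\xi+s\mathbf v(\xi))$ minus the affine function of $s$ that agrees with it at $0$ and $2p$. The two sides of \eqref{curve} then differ by an affine function vanishing at $0$ and $2p$, so they are equal. By Proposition \ref{propXi}, $E_u$ is an everywhere convergent sum of real exponentials in $s$ with nonnegative coefficients. This gives its stated properties.

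The fixed point of \eqref{oper} is unique, so $\theta(L^k\xi)=\rho(2k)+\rho(2k-1)$. By \eqref{F} and \eqref{rho}, $\rho-f$ is a wave. Lemma \ref{lemWave} shows that $\theta(L^{pj}\xi)-\mathbf f(2pj)$ is affine in $j$. As $\mathbf f(0)=0$, this proves \eqref{values}.

For each $j$, the right side of \eqref{values} is a continuous function of $\eta$ on all of $\R^V$. A convex function on $\R$ is bounded above and below on a compact interval in terms of its values at finitely many points of $2p\Z$. So $\log E_u$ is uniformly bounded on compact real intervals, and $E_u$ is uniformly bounded on compact subsets of $\mathbb C$. Montel's theorem and Cauchy's estimate finish the proof.
\end{proof}

Fix a component $C_0$, and put $\ell_C=K_C/N_C$ and $\ell=\ell_{C_0}$. These are finite convex functions on $\{\kappa<0\}$.

\begin{lem}\label{lemSub}
Let $\kappa(\eta)=-\varepsilon<0$ and $c\in\R^V$. Then
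\begin{equation}\label{subgrad}
\varepsilon\ell(\eta+Bc)-\varepsilon\ell(\eta)\geq-\ip{\dot\gamma_\eta(0)}{c}-O(\varepsilon),
\end{equation}
uniformly for $\eta$ and $c$ in bounded sets.
\end{lem}

\begin{proof}
By \eqref{rhok}, the sum $\sum_{0\leq t<2k}\ip{\nu_C}{e(t)}$, evaluated at $\Xi_k(\xi)$, equals $\ip{\omega_C}{\theta^k(\xi)}$. Likewise $K_C(\Xi(\xi))=\ip{\omega_C}{\theta(\xi)}$. The maps $\theta^k$ and $\Xi_k$ converge with their derivatives, and $D\Xi$ is invertible. Since $L\omega_C=\omega_C$, we may pass to the limit in Lemma \ref{lemPull} and obtain
\[
D\Xi(\xi)\,\omega_C=\omega_C-B\nabla K_C(\eta),\qquad\eta=\Xi(\xi).
\]
The numbers $\varepsilon_C=-\kappa_C(\xi)$ are positive and add up to $\varepsilon$. Therefore
\begin{equation}\label{field}
\dot\gamma_\eta(0)=D\Xi(\xi)\,\mathbf v(\xi)=Bg+O(\varepsilon),\qquad g=\sum_C\varepsilon_C\nabla\ell_C(\eta).
\end{equation}

Next we compare the functions $\ell_C$. The orthogonal projection of $\sum_{t\geq0}e(t)$ to $A$ is $x=\frac12\sum_C\ell_C\nu_C$. Summing \eqref{incr} over $t\geq0$ gives
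\[
\ip{\nu_C}{(\Delta-2)x}=\kappa_C(\xi)-\kappa_C(\eta)=-\varepsilon_C-\kappa_C(\eta).
\]
So $(\Delta-2)x$ is bounded when $\eta$ is. By Lemma \ref{lemAlg}, $x$ is bounded modulo $\R\nu$. In other words, each $\ell_C-\ell$ is bounded on bounded subsets of $\{\kappa<0\}$.

By convexity,
\[
\sum_C\varepsilon_C\bigl(\ell_C(\eta+Bc)-\ell_C(\eta)\bigr)\geq\ip{g}{Bc}=-\ip{Bg}{c}.
\]
Replacing each $\ell_C$ by $\ell$ changes the left side by $O(\varepsilon)$. Together with \eqref{field}, this gives \eqref{subgrad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmHam}(2) and (3)]
Fix a leaf $\Lambda\subseteq H$ and a point $\eta_0\in\Lambda$. For $0<\varepsilon<1$, $\eta\in\Lambda$, and $s\in\R$, put
\[
\iota_\varepsilon(\eta,s)=\eta-\frac{\varepsilon}{2N}\,\nu-\frac{\varepsilon s}{N}\,\omega .
\]
At this point $\kappa=-\varepsilon$. The map $\Xi$ preserves the cosets of $\im B$. So by \eqref{drift}, the flow for time $s'$ carries $\iota_\varepsilon(\Lambda,s)$ to $\iota_\varepsilon(\Lambda,s+s')$. Consider the convex functions
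\[
S_\varepsilon(\eta,s)=\varepsilon\ell(\iota_\varepsilon(\eta,s))-\varepsilon\ell(\iota_\varepsilon(\eta_0,0))
\]
on $\Lambda\times\R$.

We claim that they are uniformly bounded on bounded sets. By Lemmas \ref{lemNormal} and \ref{lemSub}, the difference $S_\varepsilon(\eta',s)-S_\varepsilon(\eta,s)$ is bounded below, and hence also above, for bounded $\eta,\eta',s$. Applying $\varphi^{pj}$ changes $\ell$ by a finite sum of terms $\pm\ip{\nu_{C_0}}{e(t)}/N_{C_0}$. So for fixed $j$ it changes $\varepsilon\ell$ by $O(\varepsilon)$ on bounded sets. It follows that the $S_\varepsilon$ are uniformly bounded on bounded subsets of $\Lambda\times2p\Z$. The claim follows by convexity.

Choose a sequence $\varepsilon\to0$ along which $S_\varepsilon$ converges locally uniformly to a convex function $S$. The preceding remark about $\varphi^p$ gives
\[
S(\varphi^p\eta,s+2p)=S(\eta,s).
\]
The orbit of $\eta_0$ is bounded by part (1). Hence the closed convex set $\{S\leq0\}$, which contains the points $(\varphi^{pj}\eta_0,2pj)$ for all $j\in\Z$, contains a line parallel to the $s$-axis. A finite convex function that is bounded above on a line is constant on every parallel line. So $S$ depends only on $\eta$, and it is $\varphi^p$-invariant.

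Now let $\eta\in\Lambda$, and let $\gamma^\varepsilon$ be the flow line through $\iota_\varepsilon(\eta,0)$. By Lemma \ref{lemNormal}, along a subsequence the associated functions $E_u$ converge to entire functions that are positive on $\R$. Then $\gamma^\varepsilon$ converges with its derivatives to a real analytic curve $\gamma$ of the form \eqref{curve}. This curve lies in $\Lambda$, starts at $\eta$, and satisfies $\gamma(s+2p)=\varphi^p(\gamma(s))$.

Apply \eqref{subgrad} at the point $\gamma^\varepsilon(s)$ and let $\varepsilon\to0$. This yields
\[
S(\gamma(s)+Bc)-S(\gamma(s))\geq-\ip{\dot\gamma(s)}{c}\qquad\text{for all }c\in\R^V .
\]
Since $\gamma$ lies in $\Lambda$, we can write $\dot\gamma(s)=Bg$. The right side is then $\ip{g}{Bc}$, so $g\in\partial S(\gamma(s))$. This proves part (2).

The limit functions $E_u$ are still log-convex on $\R$, and they still satisfy \eqref{values} and $|E_u(s)|\leq E_u(\operatorname{Re}s)$. The orbit of $\eta$ is bounded, so \eqref{F} gives $f(t)=O(t^2)$ as $t\to\pm\infty$. Hence $\log|E_u(s)|\leq M(1+|s|^2)$ for some $M$, which proves part (3).
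\end{proof}

\begin{rem}
For the quivers of \cite{GK}, generic solutions at $q=1$ are expressed by Riemann theta functions evaluated along a line, and these are entire functions of order $2$. Theorem \ref{thmHam} shows that bounded orbits, an interpolating Hamiltonian, and this order of growth persist for every affine pair. We have not shown that the $E_u$ are theta functions in general, nor that $S$ is analytic.
\end{rem}

\end{document}
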